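\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Lifting group actions on nodal curves]{Lifting group actions on nodal curves\\ by means of a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H37, 14G20; Secondary 14D15, 14H30}

\begin{abstract}
We give a short proof of Henrio's theorem on lifting to characteristic zero a
nodal curve with a finite group action whose stabilizers are cyclic or
dihedral. At a node, the lifting is an invariant curve in a product of two
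formal discs, given by one explicit equation. A single patching step then
produces the global lifting.
\end{abstract}

\maketitle

Throughout, $R$ is a complete discrete valuation ring whose fraction field $K$
has characteristic $0$ and whose residue field $k$ is algebraically closed of
characteristic $p>0$. Consider a connected reduced projective curve $Y_0$ over
$k$ with at worst nodes, and a finite group $G$ of $k$-automorphisms of $Y_0$
that acts freely on a dense open set. A \emph{lifting} of $(Y_0,G)$ is a normal,
proper, flat $R$-scheme $Y$ with smooth and geometrically connected generic
fibre, together with an action of $G$ by $R$-automorphisms and an equivariant
isomorphism $Y\otimes_Rk\simeq Y_0$. We ask when a lifting exists.

The answer depends on the stabilizers $I_y$ of the closed points $y$. When they
are trivial, Grothendieck's theory of \'etale covers gives a lifting. When their
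orders are prime to $p$, a condition appears at the nodes (see \cite{Ek},
\cite{Sa}). The action is called \emph{Kummerian} if, at every node $y$ with
cyclic stabilizer, each element of $I_y$ that has order prime to $p$ and
preserves both branches acts on their tangent lines by inverse scalars.

For wild actions on smooth curves, Sekiguchi, Oort and Suwa \cite{SOS} lifted
automorphisms of order $p$, and Green and Matignon \cite{GM} those of order
$p^2$. Starting from these results, Henrio proved the following theorem
\cite[Th\'eor\`eme 3.7]{He}, of which we give a simpler proof.

\begin{mainthm}[Henrio]
Assume that the action of $G$ is Kummerian and that every closed point $y$ of
$Y_0$ is of one of the following types, for an integer $N=N(y)\ge1$ not
divisible by $p^3$.
\begin{enumerate}
\item[(a)] The point $y$ is smooth, and $I_y$ is cyclic of order $N$.
\item[(b)] The point $y$ is a node, and $I_y=\langle\sigma\rangle$ is cyclic of
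order $N$ and preserves both branches.
\item[(c)] The point $y$ is a node, and
$I_y=\langle\sigma,\tau\mid\sigma^N=\tau^2=1,\ \tau\sigma\tau=\sigma^{-1}\rangle$,
where $\sigma$ preserves both branches and $\tau$ exchanges them.
\end{enumerate}
Then $(Y_0,G)$ has a lifting after a finite extension of $K$.
\end{mainthm}

The main difficulty is to smooth a node equivariantly when $p$ divides $N$, since
the action cannot then be linearized. Henrio lifts the action on each branch to
a disc and linearizes it on a small subdisc. He removes the two subdiscs, glues
what remains by formal patching, and identifies the result with an annulus.
Further arguments handle the prime-to-$p$ part and the dihedral groups. We
instead let $I_y$ act on the \emph{product} of the two discs, with coordinates
$Z_1,Z_2$, and take the curve
\[
Z_1Z_2=\varepsilon\sum_{\gamma\in I_y}\frac{Z_1Z_2}{\gamma(Z_1Z_2)}
\]
for a small constant $\varepsilon\neq0$. This is a level curve of the trace of
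$1/(Z_1Z_2)$, so it is invariant, and a one-line identity shows that it is an
annulus. No linearization of the wild action and no gluing of annuli is needed,
and the same equation serves for types (b) and (c) in every characteristic. It
also realizes every thickness above an explicit bound that does not involve the
conductors. The sum is the one from the classical proof of Hilbert's
Theorem~90. To my knowledge, its use for this problem is new.

That local liftings give a global one is known. Henrio shows it by patching in
the style of \cite{HS}: he builds a model of $Y_0/G$, patches covers of it
according to the type of the point, and applies \'etale descent. Bertin and
M\'ezard \cite{BM} obtain a local-global principle from equivariant deformation
theory, which is developed for nodal curves in \cite{BMa} and \cite{Ma}. We
include a direct proof, which patches once, on $Y_0$ itself, with no
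distinction of cases.

Apart from standard algebraic geometry, the proof quotes only the theorem of
Green and Matignon on the disc (Theorem~\ref{GM}), which is also the input of
\cite{He}. The condition $p^3\nmid N$ is used nowhere else, and can now be
removed (Remark~\ref{oort}).

Section~1 gives a criterion for recognizing an annulus. Section~2 passes from
local liftings to a global one. Section~3 constructs the local liftings and
concludes.

\medskip
Our notation is as follows.
\begin{itemize}
\item We fix a uniformizer $\pi$ of $R$, normalize the valuation by $v(\pi)=1$,
and put $R_n=R/\pi^{n+1}R$. When $K$ is enlarged, $R$, $\pi$ and $v$ change
with it.
\item A bar denotes reduction modulo $\pi$.
\item For a finite group acting on a ring, $\Tr(a)=\sum_\gamma\gamma(a)$.
\item The $l$-th iterate of a series $f$ is $f^{\circ l}$, and the \emph{order}
of $f$ is its order under composition.
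\end{itemize}

\section{Discs and annuli}

\subsection{Local liftings}
A \emph{disc} is an $R$-algebra isomorphic to $R[[Z]]$. An \emph{annulus of
thickness} $e\ge1$ is an $R$-algebra isomorphic to $R[[W_1,W_2]]/(W_1W_2-a)$,
where $a\in R$ and $v(a)=e$. A disc or annulus $A$ is a complete local ring,
flat over $R$, and $A[1/\pi]$ is regular.

\begin{defn}
A \emph{local lifting} at a closed point $y$ of $Y_0$ is a disc or annulus $A_y$
with an action of $I_y$ by $R$-automorphisms and an equivariant $k$-isomorphism
$\bar A_y\simeq\hat\OO_{Y_0,y}$.
\end{defn}

\subsection{Annuli in a product of two discs}

\begin{lem}\label{annulus}
Let $h\in P=R[[Z_1,Z_2]]$ have constant term $m\ne0$, and let $c\in\pi R$ be
nonzero. Then $P/(Z_1Z_2-cmh)$ is an annulus of thickness $v(cm^2)$.
\end{lem}

\begin{proof}
Write $h=m+aZ_1+bZ_2$ with $a,b\in P$. Then
\[
Z_1Z_2-cmh=(Z_1-cmb)(Z_2-cma)-cm^2(1+cab).
\]
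Up to the unit $1+cab$, this is $W_1W_2-cm^2$, where $W_1=Z_1-cmb$ and
$W_2=(Z_2-cma)/(1+cab)$. Since $W_i\equiv Z_i \pmod\pi$, we have
$P=R[[W_1,W_2]]$.
\end{proof}

\section{Patching on the curve}

\subsection{A lemma on flat modules}

\begin{lem}\label{flat}
Let $\varphi\colon M\to M'$ be a homomorphism of flat $R_n$-modules. If
$\bar\varphi$ is injective (resp.\ surjective), then $\varphi$ is split
injective (resp.\ split surjective).
\end{lem}

\begin{proof}
A flat module over the Artin local ring $R_n$ is free, and any lift of a basis
of its reduction is a basis. So in the first case $\varphi$ maps a basis of $M$
to part of a basis of $M'$. In the second case its image contains a basis
of $M'$.
\end{proof}

\subsection{From local to global liftings}
As in \cite{HS} and \cite[\S2]{He}, the structure sheaf will be a kernel. It
consists of the functions on a lifting of the free locus whose expansion at
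each missing point $y$ lies in $A_y$.

\begin{prop}\label{patch}
In each $G$-orbit consisting of nodes or of points with nontrivial stabilizer,
let a point $y$ and a local lifting $A_y$ be given. Then $(Y_0,G)$ has a lifting
$Y$ with $\hat\OO_{Y,y}\simeq A_y$ at these points.
\end{prop}

\begin{proof}
Let $S$ be a finite $G$-stable set of closed points that contains these orbits
and meets every component of $Y_0$. On the additional orbits, which are free,
take $A_y=R[[Z]]$. Inducing from $I_y$ to $G$ on each orbit, we obtain an
algebra $A=\prod_{y\in S}A_y$ with an action of $G$ that lifts the action on
$\prod_{y\in S}\hat\OO_{Y_0,y}$.

Put $A_{y,n}=A_y\otimes R_n$. Let $E_{y,n}$ be its localization at the elements
whose image in $\bar A_y$ is not a zero divisor, and let
$E_n=\prod_{y\in S}E_{y,n}$. Then $E_n$ is a flat $R_n$-algebra with an action
of $G$, and $E_{n+1}\otimes R_n=E_n$. The ring $E_0$ is the product of the
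Laurent series fields of the branches at the points of $S$. By
Lemma~\ref{flat}, the map $A_{y,n}\to E_{y,n}$ is injective with flat cokernel.

\smallskip
\emph{Step 1: the free locus.}
The curve $U=Y_0\setminus S$ is smooth and affine, and $U\to U/G$ is an \'etale
$G$-torsor. Smooth affine schemes lift across nilpotent thickenings, and
\'etale covers and their automorphisms lift uniquely
\cite[III \S6, I \S8]{SGA}. So there are compatible smooth $R_n$-algebras $C_n$
and \'etale $C_n$-algebras $B_n$, with $G$ acting on $B_n$ over $C_n$, such that
$B_0=\OO(U)$ and $C_0=B_0^G$. We claim that the expansion map
$j_0\colon B_0\to E_0$ lifts to compatible equivariant $R$-algebra maps
$j_n\colon B_n\to E_n$.

First, $E_{n+1}^G\to E_n^G$ is surjective. Indeed, $B_0$ contains an element of
trace $1$. If $\theta\in E_{n+1}$ lifts its image under $j_0$, then
$\Tr(\theta)$ is a unit. For any lift $a'\in E_{n+1}$ of $a\in E_n^G$, the
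element $\Tr(\theta a')/\Tr(\theta)$ is an invariant lift of $a$.

Now suppose $j_n$ given. By smoothness, the map $C_{n+1}\to C_n\to E_n^G$ lifts
to $C_{n+1}\to E_{n+1}^G$. By \'etaleness, this has a unique extension
$j_{n+1}\colon B_{n+1}\to E_{n+1}$ lifting $j_n$. For $g\in G$, the map
$g\,j_{n+1}\,g^{-1}$ is another such extension, so $j_{n+1}$ is equivariant.

\smallskip
\emph{Step 2: the structure sheaf.}
The scheme $U_n=\Spec B_n$ has the same underlying space as $U$. Let $i$ be the
inclusion of this space in $Y_0$. The image of $\Spec E_{y,n}\to U_n$ consists
of the generic points of the components through $y$, so it lies in every
neighbourhood of $y$. Hence $j_n$ induces a map of sheaves on $Y_0$,
\[
\delta_n\colon\ i_*\OO_{U_n}\longrightarrow\bigoplus_{y\in S}E_{y,n}/A_{y,n},
\]
where the summands are skyscraper sheaves. Its kernel $\OO_n$ is a
$G$-equivariant sheaf of $R_n$-algebras.

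The map $\delta_0$ is surjective with kernel $\OO_{Y_0}$. To see this at
$y\in S$, put $O=\OO_{Y_0,y}$ and let $t$ be a non-zero-divisor in its maximal
ideal. The stalk of $\delta_0$ is $O[1/t]\to\hat O[1/t]/\hat O$, and
$O/t^lO=\hat O/t^l\hat O$ for all $l$.

The source and target of $\delta_n$ are flat over $R_n$, and
$\delta_{n+1}\otimes R_n=\delta_n$ because $U\to Y_0$ is affine. By
Lemma~\ref{flat}, $\delta_n$ is split surjective on stalks. Therefore $\OO_n$ is
flat over $R_n$ and $\OO_{n+1}\otimes R_n=\OO_n$. In particular $\OO_{n+1}$ is
an extension of $\OO_n$ by a square-zero ideal isomorphic to $\OO_{Y_0}$. A
square-zero extension of a scheme by a quasi-coherent module is a scheme
\cite[Tag 05YV]{St}. So the ringed spaces $Y_n=(|Y_0|,\OO_n)$ form a compatible
system of flat proper $R_n$-schemes with an action of $G$.

\smallskip
\emph{Step 3: algebraization.}
Since $H^2(Y_0,\OO_{Y_0})=0$, an ample line bundle on $Y_0$ lifts compatibly to
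all $Y_n$. A proper formal $R$-scheme with such a line bundle is the completion
of a projective $R$-scheme, and completion is fully faithful on proper
$R$-schemes \cite[5.4.5, 5.4.1]{EGA}. We obtain a projective $R$-scheme $Y$ with
an action of $G$ and $Y\otimes R_n=Y_n$. It is flat because the $Y_n$ are.

For $y\in S$, the maps $\OO_{n,y}\to A_{y,n}$ give a local homomorphism
$\hat\OO_{Y,y}\to A_y$. It is an isomorphism modulo $\pi$, hence an isomorphism,
as both rings are complete and flat over $R$. At the other closed points, $Y$ is
smooth over $R$. Thus $\hat\OO_{Y,y}[1/\pi]$ is regular for every closed point
$y$, and so is $\OO_{Y,y}[1/\pi]$ by faithful flatness. Every point of $Y_K$
specializes to some such $y$. Hence $Y_K$ is regular, and so smooth, since $K$
has characteristic $0$. The scheme $Y$ is flat with normal generic fibre and
reduced special fibre, so it is normal. Finally,
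$h^0(\OO_{Y_K})\le h^0(\OO_{Y_0})=1$ by semicontinuity, so $Y_K$ is
geometrically connected.
\end{proof}

\section{Construction of the local liftings}

\subsection{Automorphisms of the disc}
Here is the result that we quote.

\begin{thm}[{\cite[II, Theorems 4.1 and 5.5]{GM}; see also \cite{SOS} for $r=1$}]\label{GM}
Let $r\le2$. After a finite extension of $K$, every $k$-automorphism of order
$p^r$ of $k[[z]]$ lifts to an $R$-automorphism of order $p^r$ of $R[[Z]]$.
\end{thm}

We need liftings that fix the origin and have a prescribed derivative there.
The devices used for this are known. The extraction of a root is standard (it
appears in \cite[Corollaire 3.5]{He}), and the Galois conjugation is Henrio's
\cite[Lemme 3.1]{He}.

\begin{lem}\label{disc}
Let $\bar f\in zk[[z]]$ have order $N$, with $p^3\nmid N$. After a finite
extension of $K$, it lifts to a series $f\in ZR[[Z]]$ of order $N$. The
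derivative $f'(0)$ is a primitive $N$-th root of unity, and every primitive
$N$-th root of unity that reduces to $\bar f'(0)$ occurs for some choice of $f$.
\end{lem}

\begin{proof}
The case $N=1$ is trivial. Suppose that $N=p^r>1$, and let $f\in R[[Z]]$ be given
by Theorem~\ref{GM}. The reduction of $f(Z)-Z$ is nonzero and is not a unit. By
Weierstrass preparation, after enlarging $K$, there is $a\in\pi R$ with
$f(a)=a$. Replace $f$ by $f(Z+a)-a$.

In general write $N=dp^r$ with $p\nmid d$. Changes of the parameter $z$ lift to
$ZR[[Z]]$, so we may assume that the prime-to-$p$ part of $\bar f$ is
$\bar\omega z$, where $\omega\in R$ is a primitive $d$-th root of unity. The
$p$-part commutes with it, so has the form $z\bar w(z^d)$. It acts on $t=z^d$ by
the series $t\bar w(t)^d$, whose order divides $p^r$. By the first case, this
series has a lift $Tu(T)$ of the same order. By Hensel's lemma $u=w^d$, where
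$w$ lifts $\bar w$. Put $g=Zw(Z^d)$. Then $g^{\circ p^r}/Z$ is a $d$-th root of
unity congruent to $1$ modulo $\pi$, so $g^{\circ p^r}=Z$. As $g$ commutes with
$\omega Z$, the series $f=\omega g$ is a lift of order $N$.

In characteristic $0$, a series $Z+bZ^l+\cdots$ with $b\ne0$ and $l\ge2$ has
infinite order. Hence $f'(0)$ is a primitive $N$-th root of unity. Enlarge $K$
so that it is Galois over the fraction field $K_0$ of the ring of Witt vectors
of $k$. The Galois group acts trivially on $k$, so applying it to the
coefficients of $f$ gives other lifts of $\bar f$. It fixes the $d$-th roots of
unity, and it is transitive on the primitive $p^r$-th roots by Eisenstein's
criterion. It is therefore transitive on the primitive $N$-th roots of unity
with a given reduction.
\end{proof}

\subsection{An invariant annulus}

\begin{prop}\label{trace}
Let a group $I$ of finite order $m$ act on $P=R[[Z_1,Z_2]]$ by
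$R$-automorphisms. Suppose that for every $\gamma\in I$,
\[
\gamma(Z_1Z_2)=u_\gamma Z_1Z_2,\qquad u_\gamma\in P,\quad u_\gamma(0,0)=1.
\]
For a nonzero $c\in\pi R$, put
\[
F=Z_1Z_2-cm\sum_{\gamma\in I}u_\gamma^{-1}.
\]
Then the ideal $(F)$ is stable under $I$, and $P/(F)$ is an annulus of thickness
$v(cm^2)$ whose reduction is $k[[z_1,z_2]]/(z_1z_2)$, with the action induced
from $P$.
\end{prop}

\begin{proof}
In the fraction field of $P$, the element
\[
\frac{F}{Z_1Z_2}=1-cm\,\Tr\Bigl(\frac1{Z_1Z_2}\Bigr)
\]
is invariant, so $\gamma(F)=u_\gamma F$. The series $\sum_\gamma u_\gamma^{-1}$
has constant term $m$, which is nonzero because $K$ has characteristic $0$. So
Lemma~\ref{annulus} applies. Finally $\bar F=z_1z_2$.
\end{proof}

\begin{exmp}
Let $p=2$. The involution $z_i\mapsto z_i/(1+z_i)$, $i=1,2$, lifts to $P$ as
$Z_i\mapsto-Z_i/(1+Z_i)$. The invariant annulus is
$Z_1Z_2=2c\,\bigl(1+(1+Z_1)(1+Z_2)\bigr)$.
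\end{exmp}

\subsection{Cyclic and dihedral actions on a node}

\begin{cor}\label{node}
Assume that the action of $G$ is Kummerian, and let $y$ be a node of type
\textup{(b)} or \textup{(c)}. After a finite extension of $K$, there are local
liftings at $y$ of every thickness $e>2v(|I_y|)$.
\end{cor}

\begin{proof}
Write $\hat\OO_{Y_0,y}=k[[z_1,z_2]]/(z_1z_2)$, choosing $z_2=\tau(z_1)$ in type
(c). Since $\sigma$ preserves the minimal primes $z_ik[[z_i]]$, we have
$\sigma(z_i)=\bar f_i(z_i)$ with $\bar f_i\in zk[[z]]$. Each $\bar f_i$ has order
$N$, because an element of $G$ that acts trivially on a branch fixes a component
of $Y_0$ pointwise. Choose a lift $f_1$ of $\bar f_1$ by Lemma~\ref{disc}. We
claim that $\bar f_2$ has a lift $f_2\in ZR[[Z]]$ of order $N$ with
\begin{equation}\label{det}
f_1'(0)f_2'(0)=1.
\end{equation}

In type (b), the product of the two tangent characters of $I_y$ is trivial on
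the prime-to-$p$ part of $I_y$, by the Kummerian hypothesis. It is trivial on
the $p$-part because $k^*$ has no $p$-torsion. So
$\bar f_1'(0)\bar f_2'(0)=1$, and Lemma~\ref{disc} provides $f_2$. In type (c),
the relation $\sigma\tau=\tau\sigma^{-1}$ gives
$\bar f_2=\bar f_1^{\circ(-1)}$, and we take $f_2=f_1^{\circ(-1)}$, as in
\cite[Proposition 3.6]{He}.

Put $\sigma(Z_i)=f_i(Z_i)$, and in type (c) let $\tau$ exchange $Z_1$ and $Z_2$.
The relations of $I_y$ hold, so this is an action on $R[[Z_1,Z_2]]$. It induces
the given action on $k[[z_1,z_2]]/(z_1z_2)$. By \eqref{det}, each power of
$\sigma$ multiplies $Z_1Z_2$ by a series with constant term $1$, while $\tau$
fixes $Z_1Z_2$. Apply Proposition~\ref{trace} with $c=\pi^{e-2v(|I_y|)}$.
\end{proof}

\subsection{The lifting theorem}
We can now prove Henrio's theorem, with a supplement on thicknesses.

\begin{thm}\label{main}
Assume that the action of $G$ is Kummerian and that every closed point of $Y_0$
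is of type \textup{(a)}, \textup{(b)} or \textup{(c)}. Then, after a finite
extension of $K$, the pair $(Y_0,G)$ has a lifting. Over this extension, the
thicknesses of the lifting at the nodes can be any $G$-invariant family of
integers $e_y>2v(|I_y|)$.
\end{thm}

\begin{proof}
Only finitely many orbits consist of nodes or of points with nontrivial
stabilizer. Choose a point in each. Over a common finite extension of $K$,
Lemma~\ref{disc} gives local liftings at the smooth ones, and
Corollary~\ref{node} gives local liftings of thickness $e_y$ at the nodes.
Proposition~\ref{patch} gives the lifting.
\end{proof}

\begin{rem}\label{oort}
The statement in \cite{He} does not repeat the bound $p^3\nmid N$ for nodes of
type (b), although the proof given there uses it. The reading without the bound
is also true. Obus and Wewers \cite{OW} and Pop \cite{Po} have since proved the
Oort conjecture, which says that Theorem~\ref{GM} holds for every $r$. With that
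statement in place of Theorem~\ref{GM}, the proof above applies unchanged and
gives Theorem~\ref{main} for arbitrary $N$ in all three types.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BMa} J. Bertin, S. Maugeais, \emph{D\'eformations \'equivariantes des
courbes semistables}, Ann. Inst. Fourier \textbf{55} (2005), 1905--1941.

\bibitem{BM} J. Bertin, A. M\'ezard, \emph{D\'eformations formelles de
rev\^etements: un principe local-global}, Israel J. Math. \textbf{155} (2006),
281--307.

\bibitem{Ek} T. Ekedahl, \emph{Boundary behaviour of Hurwitz schemes},
arXiv:alg-geom/9501006 (1995).

\bibitem{GM} B. Green, M. Matignon, \emph{Liftings of Galois covers of smooth
curves}, Compositio Math. \textbf{113} (1998), 237--272.

\bibitem{EGA} A. Grothendieck, J. Dieudonn\'e, \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES
\textbf{11} (1961).

\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe
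fondamental (SGA 1)}, Lecture Notes in Math. \textbf{224}, Springer (1971).

\bibitem{HS} D. Harbater, K. Stevenson, \emph{Patching and thickening problems},
J. Algebra \textbf{212} (1999), 272--304.

\bibitem{He} Y. Henrio, \emph{Rel\`evement galoisien des rev\^etements de
courbes nodales}, arXiv:math/0009154 (2000).

\bibitem{Ma} S. Maugeais, \emph{D\'eformations \'equivariantes des courbes
stables I: \'etude cohomologique}, arXiv:math/0310137 (2003).

\bibitem{OW} A. Obus, S. Wewers, \emph{Cyclic extensions and the local lifting
problem}, Ann. of Math. \textbf{180} (2014), 233--284.

\bibitem{Po} F. Pop, \emph{The Oort conjecture on lifting covers of curves},
Ann. of Math. \textbf{180} (2014), 285--322.

\bibitem{Sa} M. Sa\"{\i}di, \emph{Rev\^etements \'etales ab\'eliens, courants
sur les graphes et r\'eduction semi-stable des courbes}, Manuscripta Math.
\textbf{89} (1996), 245--265.

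\bibitem{SOS} T. Sekiguchi, F. Oort, N. Suwa, \emph{On the deformation of
Artin--Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989),
345--375.

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project},
\texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
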